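# Strong pinning is too weak in two dimensions: a proof by one random shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Külske and Orlandi proved that, for a two-dimensional continuous interface in a random field, the overlap between heights and fields grows at least like $L^2\log L$, however strong the $\delta$-pinning. We give a short, self-contained proof. We shift the interface by an explicit function plus uniform noise and apply Jensen's inequality. The noise removes the pinning at a cost of $\log(1+\varepsilon)$ per site. No Gaussian integral, expansion over pinned sets or Green's function is needed. The proof requires only centred, uncorrelated fields and gives an explicit bound in every volume. As a supplement, the same lemma yields the optimal constant.

## 1. The theorem

Let $\Lambda=\{-L,\dots,L\}^2$ and $n=|\Lambda|$. Configurations $\varphi\in\mathbb R^\Lambda$ are extended by zero outside $\Lambda$. List each nearest-neighbour bond that meets $\Lambda$ once, as $b=(i,j)$ with $i\in\Lambda$, and put $\nabla_b\varphi=\varphi_i-\varphi_j$. For $\varepsilon\ge0$ define

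$$
H(\varphi)=\frac18\sum_b V(\nabla_b\varphi),\qquad
\nu(d\varphi)=\prod_{i\in\Lambda}\bigl(d\varphi_i+\varepsilon\,\delta_0(d\varphi_i)\bigr).
$$

The Gibbs measure in the field $\eta\in\mathbb R^\Lambda$ and its *overlap* are

$$
\mu_\eta(d\varphi)=\frac{e^{-H(\varphi)+\eta\cdot\varphi}}{Z(\eta)}\,\nu(d\varphi),
\qquad
M(\eta)=\sum_{i\in\Lambda}\eta_i\,\mu_\eta(\varphi_i),
$$

where $Z(\eta)$ is the normalizing constant. As in [KO08], we assume throughout that

$$
\sup_t V''(t)\le1,\qquad \liminf_{|t|\to\infty}\frac{\log V(t)}{\log|t|}>1 .
$$

The potential $V$ need not be convex or even.

**Theorem (Külske–Orlandi [KO08, Theorem 1.1]).** *Let the $\eta_i$ be i.i.d. and symmetric, with finite second moment. There is a constant $a>0$, independent of $\varepsilon$ and of the law of the fields, such that*

$$
\liminf_{L\to\infty}\frac{\mathbb E M(\eta)}{L^2\log L}\ \ge\ a\,\mathbb E\eta_0^2 .
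$$

We keep the sum over sites inside the expectation. The proof shows that $\mathbb EM(\eta)$ always exists in $(-\infty,+\infty]$. It equals $\sum_i\mathbb E[\eta_i\mu_\eta(\varphi_i)]$ whenever that sum is defined.

We prove the following stronger statement.

**Theorem 1.** *Let the $\eta_i$ be centred and uncorrelated, with common variance $\sigma^2<\infty$. Then for every $L\ge1$ and every $\varepsilon\ge0$,*

$$
\mathbb E M(\eta)\ \ge\ \frac{\sigma^2}{2}\,L^2\log L-(2L+1)^2\Bigl(\log(1+\varepsilon)+\frac1{48}\Bigr).
$$

*In particular, the Külske–Orlandi theorem holds with $a=1/2$.*

### Previous work

The only earlier proof I know is the original one. It is already short, and it has six ingredients:

1. the convexity bound $M(\eta)\ge\log (Z(\eta)/Z(0))$;
2. a comparison of $Z(\eta)$ with an unpinned Gaussian partition function;
3. the exact dependence of that Gaussian integral on $\eta$, in terms of the Green's function;
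4. a lower bound $c^n$ on the Gaussian partition function at zero field;
5. an expansion of $Z(0)$ over pinned sets, with an upper bound $C^{|U|}$ on the unpinned partition function of every $U\subset\Lambda$;
6. the logarithmic asymptotics of the Green's function of a square.

The estimates in items 4–6 are used in [KO08] as standard facts, without proof.

Related later work concerns models without $\delta$-pinning. Cotar and Külske [CK12] show that the surface tension does not exist in two dimensions, also using Gaussian comparison and Green's functions. Dario, Harel and Peled [DHP23] determine the order of the height and gradient fluctuations for uniformly convex potentials.

### What is new

We keep item 1, which is one application of Jensen's inequality. Items 2–5 are replaced by a single randomized change of variables. It compares $Z(\eta)$ directly with $Z(0)$, so neither has to be estimated separately. Item 6 is replaced by counting squares.

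The complete proof is Section 2. Its only tools are Jensen's inequality, Taylor's formula and Fubini's theorem. It removes the assumptions of independence, identical distribution and symmetry, and its error term does not depend on $V$.

Section 3, which is not needed for Theorem 1, shows that the best constant is $a=16/\pi$. This is twice what the estimate in [KO08] gives in the present normalization.

The ideas have familiar sources. Shifting the interface and cancelling the first-order term is the Mermin–Wagner method in Pfister's form [Pf81], applied to the unpinned random-field model in [KO06]. Smoothing atoms by uniform noise is a standard device in information theory [Ma88]. The test function combines the Imry–Ma idea of lifting regions according to the field [IM75] with Nash-Williams' disjoint cutsets [NW59]. The contribution here is that the noise makes the shift method apply to the singular measure $\nu$.

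## 2. Proof of Theorem 1

Write $D(v)=\sum_b(\nabla_bv)^2$, and let $H'$ denote the gradient of $H$. We use two properties of $H$. First, $V''\le1$ and Taylor's formula give

$$
H(\varphi+v)\le H(\varphi)+H'(\varphi)\cdot v+\frac K2D(v),\qquad K=\frac18. \tag{1}
$$

(If the sum in [KO08] is read as counting interior bonds in both directions, then (1) holds with $K=1/4$. The proof below is unchanged and gives $a=1/4$.)

Second, the hypotheses on $V$ and the bound $\max_i|\varphi_i|\le(L+1)\max_b|\nabla_b\varphi|$ give

$$
c|\varphi|^{1+\delta}-C\le H(\varphi)\le C(1+|\varphi|^2) \tag{2}
$$

for some $c,C,\delta>0$, which may depend on $L$ and $V$. We use (2) only for integrability. In particular, $Z(\eta)$ is finite and $\mu_\eta$ has moments of all orders.

### Step 1. The random shift

**Lemma.** *Let $\eta$ and $u$ be centred, square-integrable random vectors in $\mathbb R^\Lambda$, with any joint law. Put $\kappa=\log(1+\varepsilon)+K/6$. Then*

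$$
\mathbb E M(\eta)\ \ge\ \mathbb E\log\frac{Z(\eta)}{Z(0)}\ \ge\ \mathbb E\Bigl[\eta\cdot u-\frac K2D(u)\Bigr]-\kappa n .
$$

*Proof.* Let $\varphi$ have law $\mu_0$ and let $\xi$ be uniform on $[-\frac12,\frac12]^\Lambda$, with $\varphi$, $\xi$ and $(\eta,u)$ independent. Put

$$
v=u+\xi,\qquad X=\eta\cdot(\varphi+v)-H(\varphi+v)+H(\varphi).
$$

By (2), $X$ is integrable.

Fix $(\eta,u)$. Convolving $dt+\varepsilon\delta_0$ with the uniform law on a unit interval $I$ gives the measure $(1+\varepsilon\mathbf 1_I(t))\,dt$. Hence the convolution of $\nu$ with the law of $v$ is at most $(1+\varepsilon)^n$ times Lebesgue measure, and so at most $(1+\varepsilon)^n\nu$. Therefore

$$
Z(0)\,\mathbb E\bigl[e^X\mid\eta,u\bigr]
=\mathbb E_\xi\int e^{-H(x+v)+\eta\cdot(x+v)}\,\nu(dx)
\le(1+\varepsilon)^nZ(\eta).
$$

We also have $Z(0)/Z(\eta)=\int e^{-\eta\cdot x}\mu_\eta(dx)$. Applying Jensen's inequality to each of these two relations gives

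$$
M(\eta)\ \ge\ \log\frac{Z(\eta)}{Z(0)}\ \ge\ \mathbb E[X\mid\eta,u]-n\log(1+\varepsilon). \tag{3}
$$

The right side is integrable, so the other two terms have expectations in $(-\infty,+\infty]$.

It remains to bound $\mathbb EX$. By (1),

$$
X\ \ge\ \eta\cdot u-\frac K2D(v)+\bigl[\eta\cdot\varphi+\eta\cdot\xi-H'(\varphi)\cdot v\bigr].
$$

For each fixed $\varphi$, the bracket has mean zero. Each $\xi_i$ has variance $1/12$ and each site lies on four bonds, so $\mathbb ED(v)=\mathbb ED(u)+n/3$. Thus

$$
\mathbb EX\ge\mathbb E\Bigl[\eta\cdot u-\frac K2D(u)\Bigr]-\frac{Kn}6 .
$$

Taking expectations in (3) proves the lemma. ∎

### Step 2. The choice of shift

Let $S$ range over all squares $i+\{-k,\dots,k\}^2$, $k\ge0$, contained in $\Lambda$. Write $c(S)=i$ for the centre, and $\partial S$ for the set of $8k+4$ bonds leaving $S$. Lift each square in proportion to the field at its centre:

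$$
u=\frac1K\sum_S\frac{\eta_{c(S)}}{|\partial S|}\,\mathbf 1_S,
\qquad\text{and put}\qquad
R=\sum_S\frac1{|\partial S|}.
$$

Since the fields are centred and uncorrelated, $u$ is centred and $\mathbb E[\eta\cdot u]=\sigma^2R/K$.

In $\mathbb ED(u)$, all cross terms vanish. Indeed, squares with different centres have uncorrelated coefficients, and distinct squares with the same centre have disjoint boundaries. Since $D(\mathbf 1_S)=|\partial S|$, we get $\mathbb ED(u)=\sigma^2R/K^2$. The lemma now gives

$$
\mathbb EM(\eta)\ \ge\ \frac{\sigma^2R}{2K}-\kappa n .
$$

For each $k\le L/2$, there are $(2L-2k+1)^2\ge L^2$ squares of side $2k+1$ in $\Lambda$. Hence

$$
R\ \ge\ \frac{L^2}{8}\sum_{k=0}^{\lfloor L/2\rfloor}\frac1{k+1/2}
\ \ge\ \frac{L^2}8\int_{1/2}^{L/2}\frac{dt}t
\ =\ \frac{L^2\log L}{8}.
$$

So $\mathbb EM(\eta)\ge\sigma^2L^2\log L/(16K)-\kappa n$. With $K=1/8$, this is Theorem 1. ∎

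## 3. Supplement: the optimal constant

For the unpinned Gaussian model, the inequality $M(\eta)\ge\log(Z(\eta)/Z(0))$ loses a factor of two. We recover this factor by switching on the field in small steps.

**Theorem 2.** *Under the hypotheses of Theorem 1, for every $\varepsilon\ge0$,*

$$
\liminf_{L\to\infty}\frac{\mathbb EM(\eta)}{L^2\log L}\ \ge\ \frac{16}{\pi}\,\sigma^2 .
$$

*Equality holds for $V(t)=t^2/2$ and $\varepsilon=0$.*

*Proof.* Let $A$ be the symmetric positive definite matrix with $D(u)=u\cdot Au$. Fix $\eta$ and an integer $N\ge2$, and put

$$
Q=\frac1K\,\eta\cdot A^{-1}\eta,\qquad p(t)=\log Z(t\eta).
$$

The function $p$ is smooth and convex, with $p'(1)=M(\eta)$ and $p'(0)=\sum_i\eta_i\mu_0(\varphi_i)$.

The lemma used only (1) and (2), and both also hold for the Hamiltonian $H(\varphi)-t\eta\cdot\varphi$. Apply it to this Hamiltonian, with random field $s\eta/N$ and shift $sA^{-1}\eta/(KN)$, where $s$ is a fair random sign. The second inequality of the lemma becomes

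$$
p\Bigl(t+\frac1N\Bigr)-2p(t)+p\Bigl(t-\frac1N\Bigr)\ \ge\ \frac Q{N^2}-2\kappa n .
$$

Sum over $t=1/N,\dots,(N-1)/N$. The left side telescopes to

$$
\bigl[p(1)-p(1-1/N)\bigr]-\bigl[p(1/N)-p(0)\bigr],
$$

which is at most $(p'(1)-p'(0))/N$ by convexity. Now average over $\eta$. Since $\mathbb Ep'(0)=0$, we obtain

$$
\mathbb EM(\eta)\ \ge\ \Bigl(1-\frac1N\Bigr)\frac{\sigma^2}{K}\operatorname{tr}A^{-1}-2N(N-1)\kappa n. \tag{4}
$$

The matrix $A$ has eigenvectors $\prod_{r=1}^2\sin\bigl(q_r(x_r+L+1)\bigr)$ and eigenvalues

$$
\lambda(q)=4\sin^2\frac{q_1}2+4\sin^2\frac{q_2}2,
\qquad q=\frac{\pi(j,k)}{2L+2},\quad 1\le j,k\le2L+1 .
$$

Uniformly on $(0,\pi)^2$, we have $1/\lambda(q)=|q|^{-2}+O(1)$. Comparison with an integral gives $\sum_{j,k}(j^2+k^2)^{-1}=\frac\pi2\log L+O(1)$. Therefore

$$
\operatorname{tr}A^{-1}=\frac2\pi L^2\log L+O(L^2). \tag{5}
$$

Divide (4) by $L^2\log L$, let $L\to\infty$, and then let $N\to\infty$. This gives the lower bound $2\sigma^2/(\pi K)=16\sigma^2/\pi$.

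If $V(t)=t^2/2$ and $\varepsilon=0$, then $\mu_\eta$ is Gaussian with mean $A^{-1}\eta/K$. So $M(\eta)=Q$, and (5) gives equality. ∎

**Remark (other dimensions).** In dimension $d$, the prefactor of the Hamiltonian in [KO08] is $1/(4d)$. The lemma holds with the same proof, with $K=1/(4d)$ and $\kappa=\log(1+\varepsilon)+1/48$, because $\mathbb ED(\xi)=dn/6$. Choosing $u=A^{-1}\eta/K$ gives

$$
\mathbb EM(\eta)\ge\frac{\sigma^2}{2K}\operatorname{tr}A^{-1}-\kappa n .
$$

This is the finite-volume estimate from which [KO08] deduces its overlap bound for $d\ge3$, now with explicit constants. The complementary bound in [KO08] on the fraction of pinned sites for $d\ge3$ has different hypotheses and is not treated here.

## References

[CK12] C. Cotar and C. Külske, *Existence of random gradient states*, Ann. Appl. Probab. 22 (2012), 1650–1692. arXiv:1012.4375.

[DHP23] P. Dario, M. Harel and R. Peled, *Random-field random surfaces*, Probab. Theory Related Fields 186 (2023). arXiv:2101.02199.

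[IM75] Y. Imry and S.-K. Ma, *Random-field instability of the ordered state of continuous symmetry*, Phys. Rev. Lett. 35 (1975), 1399–1401.

[KO06] C. Külske and E. Orlandi, *A simple fluctuation lower bound for a disordered massless random continuous spin model in $d=2$*, Electron. Commun. Probab. 11 (2006), 200–205. arXiv:math/0604068.

[KO08] C. Külske and E. Orlandi, *Continuous interfaces with disorder: even strong pinning is too weak in two dimensions*, Stochastic Process. Appl. 118 (2008), 1973–1981. arXiv:0704.0582.

[Ma88] J. L. Massey, *On the entropy of integer-valued random variables*, Proc. Beijing International Workshop on Information Theory, 1988.

[NW59] C. St. J. A. Nash-Williams, *Random walk and electric currents in networks*, Proc. Cambridge Philos. Soc. 55 (1959), 181–194.

[Pf81] C.-E. Pfister, *On the symmetry of the Gibbs states in two dimensional lattice systems*, Comm. Math. Phys. 79 (1981), 181–188.
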